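\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{dfn}{Definition}
\newcommand{\bpr}{\noindent{\bf Proof. }}
\newcommand{\epr}{\hfill$\Box$\par\medskip}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\el}{\mathfrak l}
\newcommand{\ka}{\mathfrak k}
\newcommand{\te}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb H}
\newcommand{\e}{\varepsilon}

\title{Orthogonal pairs with the same invariants,\\ via the moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A finite linear group can be recovered from its invariants, but a connected
one sometimes cannot. S.~Solomon classified the pairs $H\subset G$ of
connected semisimple orthogonal groups, with $H$ maximal in $G$, that have
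the same invariants. We give a short proof in which the only classification
of actions used is the list of groups transitive on spheres. The proof also
shows that Solomon's list needs two more entries: $Spin_6\subset Spin_7$ on
$\C^8$, and a series indexed by trees.
\end{abstract}

\section{Introduction}

\subsection{Setting the problem}
By Galois theory, passing from a finite linear group to a proper subgroup
always creates new rational invariants. For connected groups this fails. On
$\C^n\oplus\C^{n*}$, $n\ge2$, the invariants of $SO_{2n}$ and those of its
subgroup $SL_n$ are generated by the same quadratic form.

\begin{dfn}[\cite{Sol}]
Let $H\subset G\subset GL(V)$. The triple $(H,G,V)$ is exceptional if
$\C(V)^H=\C(V)^G$, and trivial if $H=G$.
\end{dfn}

We determine the exceptional triples in which $H$ and $G$ are connected,
semisimple and orthogonal.

\subsection{Background}
Montgomery and Samelson \cite{MS} in 1943, and Borel \cite{Bor} in 1950,
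found the compact groups transitive on spheres. This settles the case of a
single basic invariant. Solomon treated irreducible groups in \cite{Sol0} and
orthogonal groups in \cite{Sol}.

The proof in \cite{Sol}, the only one we know, rests on four classifications:
Onishchik's factorizations of reductive groups \cite{Oni}, Elashvili's tables
of generic stabilizers \cite{Ela}, the irreducible triples of \cite{Sol0},
and a lemma of Yakimova on products of symplectic groups. We make no use of
the first three, and we reprove the fourth. Besides the list of transitive
groups on spheres, we need only textbook facts on compact groups and root
systems.

\subsection{Geometric meaning}
Let $H\subset G\subset SO(V)$ be connected and semisimple. Choose maximal
compact subgroups $H_c\subset G_c$. They preserve a Euclidean real form
$V_\R$ of $V$.

\begin{Lemma}\label{compact}
$(H,G,V)$ is exceptional if and only if $H_c$ and $G_c$ have the same orbits
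on $V_\R$.
\end{Lemma}

\bpr A connected semisimple group has no nontrivial characters, so its
rational invariants are ratios of polynomial ones. These are the polynomial
invariants of its compact form on $V_\R$. The polynomial invariants of a
compact group separate its orbits. \epr

\subsection{Main results}\label{results}
Groups are named up to local isomorphism. A triple is \emph{indecomposable}
if it is not of the form $(H'\times H'',G'\times G'',V'\oplus V'')$ with
$V',V''\neq0$, and likewise for a linear group $(G,V)$. As in \cite{Sol},
\emph{maximal} means maximal among proper connected semisimple subgroups. The
general case follows by passing through a chain of maximal subgroups.

We record the diagrams of \cite{Sol} in tables, with their original labels.
Here $\Delta_n$ is a spin or half-spin module of $Spin_n$, and
$\nu=\mathrm{tr.deg}\,\C(V)^G$.

In Table T we have $H=L^{diag}\times F\subset G=L\times L\times F$ and
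$V=V_1\oplus V_2$. The $i$-th copy of $L$ acts only on $V_i$. The group $F$
is trivial except in {\bf T8}, where $F=SO_3\times\check G$ acts on $\C^3$
through $SO_3$, and acts arbitrarily on $U$.

\begin{center}\small
\begin{tabular}{|l|l|l|l|l|}
\multicolumn{5}{l}{\bf Table T.}\\ \hline
&$L$&$V_1$&$V_2$&$\nu$\\ \hline
{\bf T1}&$SL_4$&$\bigwedge^2\C^4$&$\C^4\oplus\C^{4*}$&2\\
{\bf T2, T5}&$Spin_7$&$\Delta_7$&$k\C^7$, $k=1,2$&2, 4\\
{\bf T3, T6, T7}&$Spin_8$&$\Delta_8$&$k\C^8$, $k=1,2,3$&2, 4, 7\\
{\bf T4}&$Spin_{12}$&$\Delta_{12}$&$\C^{12}$&2\\
{\bf T8}&$Spin_8$&$\Delta_8$&$(\C^8\otimes\C^3)\oplus U$&
$4+\mathrm{tr.deg}\,\C(U)^{\check G}$\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|l|l|l|l|l|}
\multicolumn{5}{l}{{\bf Table F} ($n\ge2$).}\\ \hline
&$H$&$G$&$V$&$\nu$\\ \hline
{\bf F1, F8}&$G_2$&$SO_7$&$k\C^7$, $k=1,2$&1, 3\\
{\bf F2, F9, F10}&$Spin_7$&$SO_8$&$k\C^8$, $k=1,2,3$&1, 3, 6\\
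{\bf F3}&$Spin_9$&$SO_{16}$&$\C^{16}$&1\\
{\bf F4}&$Sp_{2n}\times SL_2$&$SO_{4n}$&$\C^{4n}$&1\\
{\bf F5}&$Spin_7\times SO_3$&$SO_8\times SO_3$&$\C^8\otimes\C^3$&3\\
{\bf F6}&$SL_n$&$SO_{2n}$&$\C^{2n}$&1\\
{\bf F7}&$Sp_{2n}$&$SL_{2n}$&$\C^{2n}\oplus\C^{2n*}$&1\\
{\bf F11}&$Spin_6$&$Spin_7$&$\Delta_7$&1\\ \hline
\end{tabular}
\end{center}

Throughout, $Spin_7\subset SO_8$ is the spin embedding. The remaining entries
involve Yakimova's trees.

\begin{dfn}\label{tree}
Take a finite rooted tree with at least one edge, and labels
$d(i)\in\{1,2,\dots,\infty\}$ on its vertices. Call $i$ small if $d(i)=1$,
and large otherwise. Require that the root be small, and that each vertex
labelled $\infty$ be a leaf attached to a large vertex with finite label. The
tree is admissible if

(I) every large vertex has degree at most $2$;

(II) of two adjacent large vertices, one is a leaf.

\noindent The group of the tree is $\prod_{d(i)<\infty}Sp_{2d(i)}$. Its
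module has one summand for each edge $ij$. This summand is
$\C^{2d(i)}\otimes\C^{2d(j)}$ if both labels are finite, and
$\bigwedge^2_0\C^{2d(i)}$ if $d(j)=\infty$.
\end{dfn}

\begin{itemize}
\item[\bf T9] $(G,V)$ is the direct sum of two indecomposable linear groups
$(SL_2\times F',V')$ and $(SL_2\times F'',V'')$. The first comes from an
admissible tree with $SL_2$ at the root, and
$H=SL_2^{diag}\times F'\times F''$.
\item[\bf O] $H=Spin_7\times F\subset G=SO_8\times F$. As an $SO_8$-module,
$V$ is the sum of $t\C^8$, $t\le3$, and a trivial module.
\item[\bf Y] $(G,V)$ comes from an admissible tree, and $H$ is the product of
all factors except the one at the root.
\end{itemize}

\begin{thm}\label{main}
Let $H\subsetneq G\subset SO(V)$ be connected semisimple groups, with $H$
maximal in $G$. If $(H,G,V)$ is indecomposable and exceptional, then it is
one of {\bf T1--T9}, {\bf F1--F11}, {\bf O}, {\bf Y}. Conversely, every
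triple in this list is exceptional.
\end{thm}

One sees from the list that the triples {\bf T} are locally trivial ($H$ and
$G$ have the same image on each irreducible submodule), and that the triples
{\bf F} are strongly faithful (each simple factor of $G$ acts nontrivially on
each nonzero submodule).

Theorem~\ref{main} is Theorem~1 of \cite{Sol} with {\bf F11} and {\bf Y}
added. \emph{Without these additions the statement is false.} Indeed, the
compact groups $SU(4)=Spin(6)\subset Spin(7)$ are both transitive on $S^7$,
and so are $Sp(2)\subset Sp(2)Sp(1)$. These pairs give {\bf F11} and a member
of {\bf Y}, and neither is among the diagrams of \cite{Sol}. (We refer to the
arXiv text, and have not compared it with the journal version.)

There are two minor points. The module written $S_0^2\C^{2d}$ in \cite{Sol}
has to be read as the complexified space of traceless quaternionic Hermitian
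matrices, which is $\bigwedge_0^2\C^{2d}$. Also, {\bf T4} is not orthogonal,
since $\Delta_{12}$ is symplectic. It never arises in the classification, but
we check that it is exceptional.

\section{Acknowledgments}
The problem and the list, apart from the two additions, are Solomon's. The
trees and the criterion in Theorem~\ref{rankone}(a) are due to Yakimova; see
\cite[Section~9]{Sol} and compare \cite{Yak}. Lemma~\ref{crit} is a dual form
of the factorization criterion of \cite{Oni}. The device in
Lemma~\ref{unlinked} is classical \cite{DK,Wil}. Writing twice a highest
weight as a sum of orthogonal roots goes back to Dadok \cite{Dad}, and
reducing a direct sum to the action of a stabilizer on one summand appears in
\cite{Sol,GT}. Lemma~\ref{subalg} is related to the study of subalgebras
whose orthogonal complement misses a nilpotent orbit \cite{BK,Pan}; no result
of that theory is used.

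\section{Notation and agreements}\label{notation}
By Lemma~\ref{compact} we may work with compact groups. Except in
Section~\ref{deduce}, $H\subset G$ are now compact, connected and semisimple,
and $V$ is Euclidean. We take $G$ simply connected. A \emph{factor} is a
simple factor of $G$, and each factor acts nontrivially on $V$. We write
$H\sim G$ if the two groups have the same orbits on $V$.

Extend the inner product of $V$ to a bilinear form $B$ on $V_\C$, and put
$\langle z,w\rangle=B(z,\bar w)$. Fix an orthogonal decomposition of $V$ into
irreducible \emph{summands}. The complexification of a summand is either an
irreducible module $E=\bar E$, or an orthogonal sum $E\oplus\bar E$ with $E$
irreducible. The first case occurs exactly when $E$ has a nonzero invariant
symmetric form. We call $E$ a \emph{component} of $V_\C$. The weights of
$\bar E$ are the negatives of those of $E$.

Fix an invariant inner product on $\g$, and regard roots and weights as
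elements of a Cartan subalgebra $\te\subset\g$. We use the usual coordinates
$\e_i$, with $B_2=C_2$ and $D_3=A_3$ treated as types $C$ and $A$. In a simply
laced factor every root counts as both short and long.

Let $H$ be maximal. If $\h$ projects onto a proper subalgebra of some simple
ideal of $\g$, maximality gives
\[ H=M\times F\subset G=L\times F,\qquad L\text{ simple},\quad M\subsetneq L. \]
Otherwise each simple ideal of $\g$ is the image of exactly one simple ideal
of $\h$. As $\h\ne\g$, two of them are images of the same ideal, and
maximality gives
\[ H=L^{diag}\times F\subset G=L_1\times L_2\times F,\qquad
L_1=L_2=L\text{ simple}. \]
Following \cite{Sol}, we call these pairs \emph{straight} and
\emph{diagonal}. For a diagonal pair we use the same inner product on $\el_1$
and $\el_2$, so that $\h^\perp=\{(x,-x):x\in\el\}$.

\section{Where is the difficulty}
The condition $H\sim G$ says that $G=HG_v$ for all $v\in V$. Stabilizers are
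hard to compute when different factors act on different summands. We
therefore replace them by an object that is additive in $V$.

Define the moment map $\mu:V_\C\to\g$ by
$(\mu(z),\xi)=-i\langle\xi z,z\rangle$, and put $C=C(V)=\mu(V_\C)$.

\begin{Lemma}\label{crit}
We have $C=\bigcup_{v\in V}\g_v^\perp$. In particular, $C$ is stable under
$G$ and under real scalars. Moreover, $C(V'\oplus V'')=C(V')+C(V'')$, and
\[ H\sim G\iff C\cap\h^\perp=0. \]
\end{Lemma}

\bpr For $v,w\in V$ we have $(\mu(v+iw),\xi)=-2B(\xi v,w)$. So
$w\mapsto\mu(v+iw)$ is a linear map with image $\g_v^\perp$. Additivity is
clear from the definition of $\mu$. Since the orbits are compact and
connected, $Hv=Gv$ if and only if $\h+\g_v=\g$, that is,
$\h^\perp\cap\g_v^\perp=0$. \epr

One nonzero vector of $C\cap\h^\perp$ thus rules out a triple. We shall see
that it is enough to try a root, or a sum of two orthogonal roots.

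\section{Preliminaries}

\begin{thm}[\cite{MS,Bor}]\label{spheres}
Up to conjugacy in $O(N)$, the closed connected subgroups of $SO(N)$
transitive on $S^{N-1}$ are: $SO(N)$; $SU(n)$ and $U(n)$ for $N=2n\ge4$;
$Sp(n)$, $Sp(n)U(1)$ and $Sp(n)Sp(1)$ for $N=4n\ge8$; and $G_2$, $Spin(7)$,
$Spin(9)$ for $N=7,8,16$ respectively.
\end{thm}

A \emph{$k$-frame} is an orthonormal $k$-tuple. The point stabilizers of
$Spin(7)$ on $S^7$ and of $G_2$ on $S^6$ are $G_2$ and $SU(3)$. Hence $G_2$
is transitive on $2$-frames, and $Spin(7)$ on $3$-frames. Dimensions show
that $G_2$ is not transitive on $3$-frames ($14<15$), nor $Spin(7)$ on
$4$-frames ($21<22$). Every other proper subgroup in the list preserves a
Hopf fibration, so it is not transitive on $2$-frames.

We use the following standard facts.
\begin{itemize}
\item[(R1)] Let $u\neq0$ have weight $\Lambda$, and let $f_\alpha$ be a root
vector for $-\alpha$. If $(\Lambda,\alpha)>0$, then $f_\alpha u\ne0$.
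\item[(R2)] If $\alpha$ is short and $\beta\ne\pm\alpha$ is a root not
orthogonal to $\alpha$, then $s_\beta\alpha$ is one of $\alpha\pm\beta$.
\item[(R3)] Half of a root is an integral weight only for the long roots of
$Sp(d)$, $d\ge1$.
\item[(R4)] If a nontrivial irreducible module of a simple group has its
highest weight in the root lattice, then the short roots are among its
weights.
\item[(R5)] The real part of a root vector for $\alpha$ is conjugate to a
nonzero multiple of $\alpha$.
\end{itemize}

Call weight vectors $z,z'$ \emph{linked} if $\langle\xi z,z'\rangle\ne0$ for
some $\xi\in\g$. The weights of linked vectors differ by a root or by zero.
Vectors in orthogonal submodules are unlinked.

\begin{Lemma}\label{unlinked}
If there are pairwise unlinked vectors of weights
$\Lambda_1,\dots,\Lambda_r$, then $\sum\Lambda_i\in C$. In particular, $C$
contains every weight.
\end{Lemma}

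\bpr Normalize the vectors $z_i$. The cross terms vanish, so
$\mu(\sum z_i)=\sum\mu(z_i)=\sum\Lambda_i$. \epr

\begin{Lemma}\label{oneroot}
Let $\alpha\notin C$ be a root, and let $\Lambda$ be a weight of a component
$E$ with $(\Lambda,\alpha)>0$. Then $E=\bar E$, and $2\Lambda-\alpha$ is a
root.
\end{Lemma}

\bpr By (R1), $\alpha-\Lambda$ is a weight of $\bar E$. Its sum with
$\Lambda$ is not in $C$, so the corresponding vectors are linked. Hence
$E=\bar E$, and $2\Lambda-\alpha$ is a root or zero. It is not zero, because
$2\Lambda\in C$. \epr

\section{Outlines}
We split Theorem~\ref{main} into three statements. The first treats straight
pairs, the second diagonal pairs, and the third both kinds when $L$ has rank
one. They are proved in Sections~\ref{S}, \ref{D} and~\ref{Tr}.

\subsection{Three particular cases}

\begin{thm}\label{straight}
Let $H=M\times F\subset G=L\times F$, where $L$ is simple of rank at least
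$2$, and $M\subsetneq L$ is any connected semisimple subgroup. Then $H\sim G$
if and only if, as an $L$-module, $V$ is the sum of $kU$ and a trivial
module, with $(M,L,U,k)$ as in Table S. In each row, $M$ acts on $U$ as in
Theorem~\ref{spheres}.
\end{thm}

\begin{center}\small
\begin{tabular}{|l|l|l|l|}
\multicolumn{4}{l}{\bf Table S.}\\ \hline
$M$&$L$&$U$&$k$\\ \hline
$G_2$&$Spin(7)$&$\R^7$&$1,2$\\
$Spin(7)$&$Spin(8)$&$\R^8$&$1,2,3$\\
$Spin(9)$&$Spin(16)$&$\R^{16}$&1\\
$SU(n)$, $n\ge3$&$Spin(2n)$&$\R^{2n}$&1\\
$Sp(n)$ or $Sp(n)Sp(1)$, $n\ge2$&$Spin(4n)$&$\R^{4n}$&1\\
$Spin(6)$ or $Spin(5)$&$Spin(7)$&$\R^8$&1\\
$Sp(n)$, $n\ge2$&$SU(2n)$&$\C^{2n}$&1\\ \hline
\end{tabular}
\end{center}

\begin{thm}\label{diagonal}
Let $H\subset G$ be a diagonal pair, with $L$ of rank at least $2$. Then
$H\sim G$ if and only if, after possibly exchanging $L_1$ and $L_2$, we have
$V=V_1\oplus V_2$, where only $L_1$ acts on $V_1$, only $L_2\times F$ acts on
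$V_2$, the $L_2$-module $V_2$ is the sum of $kU$ and a trivial module, and
one of the following holds:

(a) $L=SU(4)$, $V_1=\R^6$, $U=\C^4$, $k=1$;

(b) $L=Spin(7)$, $V_1=\R^8$, $U=\R^7$, $k\le2$;

(c) $L=Spin(8)$, $V_1$ and $U$ are non-isomorphic irreducible modules of
dimension $8$, and $k\le3$.
\end{thm}

\begin{thm}\label{rankone}
Let $L=Sp(1)$.

(a) Let $G=L\times F$, with $(G,V)$ indecomposable. Then $F\sim G$ if and
only if $(G,V)$ is the compact form of the linear group of an admissible tree
with $L$ at the root.

(b) Let $H\subset G$ be a diagonal pair. Then $H\sim G$ if and only if $L_1$
and $L_2$ lie in different indecomposable direct summands of $(G,V)$, and one
of these two summands is as in (a), with $L_i$ at the root.
\end{thm}

\subsection{Proof of Theorem~\ref{main}}\label{deduce}
Pass to compact forms. This preserves indecomposability and maximality, so
the pair is straight or diagonal. If $L$ has rank one (so that $M=1$ in the
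straight case), Theorem~\ref{rankone} gives {\bf Y} and {\bf T9}.

Otherwise Theorem~\ref{straight} or~\ref{diagonal} applies. The semisimple
group $F$ acts orthogonally on the multiplicity space of $U$, which has
dimension $k\le3$. So it acts there trivially or as $SO(3)$. In the first
case $F=1$ by indecomposability. We obtain Table F without {\bf F5}, and
Table T without {\bf T4} and {\bf T8}; the subgroups
$Sp(n)\subset Spin(4n)$ and $Spin(5)\subset Spin(7)$ drop out because they
are not maximal. In the second case we obtain {\bf F5}, {\bf O} and {\bf T8}.

Conversely, Theorems~\ref{straight}--\ref{rankone} and Lemma~\ref{compact}
show that every orthogonal triple in the list is exceptional. (For $n=2$,
{\bf F6} is a case of {\bf Y}.) The unspecified parts of {\bf O}, {\bf T8}
and {\bf T9} need not even be orthogonal. Indeed, if $G=HN$ and
$(H\cap N,N,V)$ is exceptional, then so is $(H,G,V)$. Take for $N$ the group
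$SO_8$, the group $L\times L$, and the group of the tree, respectively.

For {\bf T4}, write $\Delta_{12}=\bigwedge^{even}\C^6$ and $s=1+\omega$,
where $\omega$ spans $\bigwedge^6\C^6$. Then $SL_6$ fixes $s$, and
\[ \textstyle\mathfrak{so}_{12}\,s=\bigwedge^2\C^6\oplus\bigwedge^4\C^6
\oplus\C(1-\omega) \]
is a complement to $\C s$. So $Spin_{12}\cdot\C s$ is dense. Let $f$ be an
$H$-invariant polynomial. For $y\in\C s$, the function $f(y,\cdot)$ on
$\C^{12}$ is $SL_6$-invariant, hence $SO_{12}$-invariant by {\bf F6}. By
$H$-invariance and density, the same holds for every $y$. Thus $f$ is
$G$-invariant.

Finally, the values of $\nu$ are counted from $G$. On $kU$ the Gram matrix
gives $k(k+1)/2$ parameters. In {\bf F5} and {\bf T8} the group $SO_3$
removes three of them. On $\Delta_{12}$ the generic orbit has codimension
one, as just computed. \epr

\section{Standard modules}
Let $L$ be a factor of rank at least $2$. Call a real $L$-module
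\emph{standard} if $L$ acts on it as $SO(N)$ on $\R^N$, as $SU(n)$ on $\C^n$,
or as $Spin(7)$ on $\R^8$. We show that only standard modules occur when $C$
misses a short root, or a suitable sum of two roots.

\begin{Lemma}\label{short}
Suppose the short roots of $L$ are not in $C$. Then the summands on which $L$
acts nontrivially are pairwise non-isomorphic, and the other factors act
trivially on them. On each of them $L$ acts as $SO(2n)$ on $\R^{2n}$,
$n\ge3$, or as $Spin(7)$ on $\R^8$.
\end{Lemma}

\bpr Let $E$ be a component on which $L$ acts nontrivially, $\Lambda$ its
highest weight, and $\alpha$ the dominant short root of $L$. By
Lemma~\ref{oneroot}, $E=\bar E$ and $2\Lambda=\alpha+\delta$ for a root
$\delta$. There is no second copy of $E$, since otherwise we could take
vectors of weights $\Lambda$ and $\alpha-\Lambda$ in different copies.

By (R3), $\alpha/2$ is not integral. So $\delta$ is a root of $L$, and the
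other factors act trivially on $E$. By (R4), $\Lambda$ is not in the root
lattice. This excludes $\delta=\pm\alpha$, and the types $G_2,F_4,E_8$. Both
$(\alpha\pm\delta)/2$ are integral, so (R2) and (R3) force
$\delta\perp\alpha$.

In $E_6$ and $E_7$, with roots of squared length $2$, we would have
$|\Lambda|^2=1$. But nonzero weights there have squared length at least
$4/3$. In the classical types the coordinates of $2\Lambda=\alpha+\delta$
must all have the same parity, and must be even in type $C$. This leaves
\[
\begin{gathered}
(1,1,-1,-1)\text{ in }A_3,\qquad (1,1,1)\text{ in }B_3,\qquad
(1,1,1,\pm1)\text{ in }D_4,\\
(2,0,\dots,0)\text{ in }C_n\text{ and }D_n.
\end{gathered}
\]
The module for $C_n$ is symplectic, contrary to $E=\bar E$. The others are
those in the statement. \epr

\begin{dfn}
A test pair is a pair of orthogonal roots $\alpha,\beta$ such that either
each is long in its factor, or $\alpha=\e_1+\e_2$ and $\beta=\e_3$ in a
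factor of type $B_3$.
\end{dfn}

\begin{Lemma}\label{tworoots}
Let $\alpha,\beta$ be a test pair with $\alpha+\beta\notin C$. Then
$(\Lambda,\alpha)(\Lambda,\beta)=0$ for every weight $\Lambda$ of $V_\C$.
\end{Lemma}

\bpr Suppose not. After applying $s_\alpha$ and $s_\beta$ as needed, both
inner products are positive. Let $u\neq0$ have weight $\Lambda$. By (R1),
$u'=f_\alpha f_\beta u\neq0$. The vector $\overline{u'}$ has weight
$\alpha+\beta-\Lambda$, so by Lemma~\ref{unlinked} it is linked to $u$. The
difference $\delta=2\Lambda-\alpha-\beta$ is nonzero, since $2\Lambda\in C$.
Hence $\delta$ is a root, and
\[ 0\ne\langle f_\delta u,\overline{u'}\rangle
=-B(u,f_\delta f_\alpha f_\beta u). \]

The integers $(\delta,\alpha^\vee)$ and $(\delta,\beta^\vee)$ are even and
nonnegative. It follows that none of $\alpha+\beta$, $\delta+\alpha$,
$\delta+\beta$ is a root or zero. For long $\alpha$ and $\beta$ this is clear
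from lengths. In $B_3$, a root $\delta+\e_3$ would require $\delta=\pm\e_1$
or $\pm\e_2$, and then $(\delta,\alpha^\vee)$ would be odd.

So $f_\delta,f_\alpha,f_\beta$ commute. A product of three commuting
$B$-skew operators is $B$-skew. Therefore
$B(u,f_\delta f_\alpha f_\beta u)=0$, a contradiction. \epr

\begin{Lemma}\label{standard}
Let $L$ be simply laced or of type $B_3$. Let $\alpha,\beta$ be a test pair
of roots of $L$, with $\beta=\e_3$ in the case $B_3$. If
$\alpha+\beta\notin C$, then every nontrivial irreducible $L$-submodule of
$V$ is standard.
\end{Lemma}

\bpr Consider a nontrivial irreducible $L$-submodule of a component $E$, with
highest weight $\lambda$. By Lemma~\ref{tworoots}, each of its weights is
orthogonal to $\alpha$ or to $\beta$. The same holds for every Weyl conjugate
of the pair. Up to automorphisms, there are four cases.

\emph{Type $E$.} The Weyl group has no basic invariant of degree $4$. Summing
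over the weights $\eta$ of the submodule, we get $\sum(\eta,x)^4=\kappa|x|^4$
with $\kappa>0$. Put $x=s\alpha+t\beta$ and compare the coefficients of
$s^2t^2$. This gives $\sum(\eta,\alpha)^2(\eta,\beta)^2>0$, a contradiction.

\emph{Type $A_{n-1}$, $n\ge4$.} We may take the pair $\e_1-\e_{n-1}$,
$\e_2-\e_n$. Then $\lambda_1=\lambda_{n-1}$ or $\lambda_2=\lambda_n$, so
$\lambda=m\e_1$ up to duality. For $m\ge2$ the weight $(m-1)\e_1+\e_2$ is
orthogonal to neither root. Hence $m=1$.

\emph{Type $B_3$; or type $D_n$, $n\ge5$, with the pair $\e_1+\e_2$,
$\e_3+\e_4$.} A weight with two nonzero coordinates has a conjugate with
positive first and third coordinates, and with the others among the first
four nonnegative. This conjugate is orthogonal to neither root. So
$\lambda=m\e_1$, and $m=1$ because $(m-1)\e_1+\e_2$ is a weight.

\emph{Type $D_n$, $n\ge4$, with the pair $\e_1\pm\e_2$.} All coordinates of a
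weight have the same absolute value. Applying this to $\lambda$ and to
$\lambda-\e_1-\e_2$ gives $\lambda=\frac12(1,\dots,1,\pm1)$. For $n=4$ this
module is standard, by triality.

Let $n\ge5$. Write the highest weight of $E$ as $\frac12\e_1+a+b+c$. Here $a$
is its second coordinate, $b$ consists of its coordinates $3,4,5$, and $c$ is
all the rest, including the part belonging to other factors. Even sign changes
show that
\[ \tfrac12\e_1\pm(a+b)+c\ \text{ are weights of }E,\qquad
\tfrac12\e_1\pm(a-b)-c\ \text{ are weights of }\bar E. \]
These four weights add up to $2\e_1=\alpha+\beta$. Up to sign, their
differences are $2(a\pm b)$, $2(b\pm c)$ and $2(a\pm c)$. None is zero. Only
the last can be roots, and only if $n=6$ and $E$ is a half-spin module of $L$
alone. But then $E$ is symplectic, so $E\perp\bar E$, and the differences
$2(a\pm c)$ occur only between $E$ and $\bar E$. In all cases the four weight
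vectors are unlinked. Hence $\alpha+\beta\in C$, a contradiction. \epr

\section{Straight pairs}\label{S}
In this section we prove Theorem~\ref{straight}. Here $\h^\perp=\m^\perp$,
the orthogonal complement of $\m$ in $\el$.

\begin{Lemma}\label{subalg}
Suppose $\m^\perp$ contains no conjugate of a short root. Then $L$ is simply
laced or of type $B_3$, and for a suitable Cartan subalgebra $\m^\perp$
contains $\alpha+\beta$, with $\alpha,\beta$ as in Lemma~\ref{standard}.
\end{Lemma}

\bpr \emph{Types $B_n$ and $C_n$.} Let $K\subset L$ be a point stabilizer on
$S^{2n}$ or $\Q P^{n-1}$, respectively. Then $\ka^\perp$ is spanned by real
parts of short root vectors, and $K$ is transitive on its unit sphere. By
(R5),
\begin{equation}\label{rk1}
\text{every element of $\ka^\perp$ is conjugate to a multiple of a short root.}
\end{equation}
So $\m^\perp\cap\ka^\perp=0$, and $M$ is transitive on $L/K$. In type $C_n$
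this makes $M\cdot Sp(1)$ transitive on $S^{4n-1}$. Theorem~\ref{spheres}
then gives $M=L$, which is excluded. In type $B_n$ it gives $n=3$ and
$M=G_2$. The Cartan subalgebra of $G_2$ is the plane orthogonal to
$\e_1+\e_2+\e_3$, so this vector lies in $\m^\perp$.

\emph{The other types.} Choose Cartan subalgebras $\te_M\subset\te_L$, and
write $r$ for restriction to $\te_M$. A vector of $\te_L$ killed by $r$ lies
in $\m^\perp$.

Every short root $\alpha$ restricts to a root of $\m$. Indeed,
$r(\alpha)\ne0$ because $\alpha\notin\m^\perp$. If $r(\alpha)$ were not a
root of $\m$, the real part of a root vector for $\alpha$ would lie in
$\m^\perp$, contrary to (R5). It follows that
\begin{equation}\label{orth}
\alpha\text{ short},\quad\beta\ne\alpha\text{ a root},\quad r(\beta)=r(\alpha)
\quad\Longrightarrow\quad\beta\perp\alpha.
\end{equation}
For otherwise, by (R2), the short root $s_\beta\alpha$ would restrict to $0$
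or to $2r(\alpha)$.

The short root vectors generate $\el_\C$, so the root space of some short
$\alpha$ is not contained in $\m_\C$. Since $r(\alpha)$ is a root of $\m$,
there must be a second root $\beta$ with $r(\beta)=r(\alpha)$. Then
$\beta\perp\alpha$ and $\alpha-\beta\in\m^\perp$. In the simply laced case,
$\alpha,-\beta$ is the required pair.

In $G_2$ the vector $\alpha-\beta$ is twice a short root, a contradiction.

In $F_4$ we may take $\alpha=\e_1$, and $\beta=\e_2+\e_3$ or $\beta=\e_2$. In
the first case the short roots $\frac12(1,-1,-1,1)$ and $\frac12(-1,1,1,1)$
have the same restriction, contrary to (\ref{orth}). In the second case, as
root spaces of $\m$ are one-dimensional, some nonzero combination of root
vectors for $\e_1$ and $\e_2$ is orthogonal to $\m_\C$. Its real part lies in
$\m^\perp$. By (\ref{rk1}), applied to the subalgebra $B_4$, it is conjugate
to a nonzero multiple of $\e_1$. This is again a contradiction. \epr

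\noindent{\bf Proof of Theorem~\ref{straight}.} In each row of Table S,
$M$ is transitive on $k$-frames in $U$. So $M$ and $L$ have the same orbits
on $V$, and $H\sim G$.

Conversely, let $H\sim G$, so that $C\cap\m^\perp=0$. If the short roots of
$L$ are not in $C$, apply Lemma~\ref{short}. If they are in $C$, apply
Lemmas~\ref{subalg} and~\ref{standard}. Either way, every nontrivial
irreducible $L$-submodule $U\subset V$ is standard.

Let $U$ have multiplicity $k$. Its isotypic subspace is
$\mathrm{Hom}(W,U)$, where $W$ is a $k$-dimensional $F$-module. We work over
$\C$ if $U=\C^n$, and over $\R$ otherwise. The map $v\mapsto vv^*$ is
$L$-equivariant and $F$-invariant. So $M$ and $L$ have the same orbits on its
image, the nonnegative operators on $U$ of rank at most $k$. Take such an
operator with $j\le k$ distinct nonzero eigenvalues, all simple. We find that
$M$ is transitive on each $L$-orbit of $j$-tuples of orthogonal lines in $U$.
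In the real case a $j$-frame and its tuple of lines have the same stabilizer
in $\el$, so $M$ is also transitive on each $L$-orbit of $j$-frames.

\emph{$L$ acts on $U$ as $SO(N)$.} Theorem~\ref{spheres} and the remarks
after it give the first five rows of Table S, with the bounds on $k$.

\emph{$L$ acts on $U$ as $Spin(7)$ on $\R^8$.} Here $M$ is transitive on
$S^7$ and $\dim M<21$. Also $\m\subset\mathfrak{so}(7)$, which excludes
$Sp(2)Sp(1)$. So $M$ is $SU(4)=Spin(6)$ or $Sp(2)=Spin(5)$. These are not
transitive on $2$-frames, whereas $L$ is. Hence $k=1$.

\emph{$L$ acts on $U$ as $SU(n)$.} Here $M\cdot U(1)$ is transitive on
$S^{2n-1}$, so $M=Sp(n/2)$. The symplectic form vanishes on some pairs of
orthogonal lines and not on others. Hence $k=1$.

It remains to see that only one $U$ occurs. Non-isomorphic standard modules
exist only for $Spin(6)$, $Spin(7)$ and $Spin(8)$. For the first two groups,
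the two standard modules require different subgroups $M$, as just found. The
group $Spin(8)$ is transitive on the product of the unit spheres of two
different standard modules. Applying $v\mapsto vv^*$ to both isotypic
subspaces at once shows that $M$ is transitive on this product too. The
stabilizer in $M$ of a point of the first sphere is $G_2$, $SU(3)$,
$Sp(1)Sp(1)$ or $Sp(1)$. By Theorem~\ref{spheres}, it cannot be transitive on
the second. \epr

\section{Diagonal pairs}\label{D}
We deduce Theorem~\ref{diagonal} from Theorem~\ref{straight}.

Let $H\sim G$, and let $\theta$ be the highest root of $L$. The roots
$(\theta,0)$ and $(0,-\theta)$ form a test pair whose sum lies in $\h^\perp$.
By Lemma~\ref{tworoots}, applied to highest weights, no summand is acted on
nontrivially by both $L_1$ and $L_2$.

Let $\alpha$ be a short root of $L$. Since $(\alpha,-\alpha)\notin C$ and $C$
is additive, we may assume after exchanging $L_1$ and $L_2$ that
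$(\alpha,0)\notin C(V_1)$. Here $V_1$ is the sum of the summands on which
$L_1$ acts nontrivially. Lemma~\ref{short} describes $V_1$, and shows that
only $L_1$ acts on it. Put $V_2=V_1^\perp$.

For any decomposition of this kind, the $G$-orbit of $(v,w)\in V_1\oplus V_2$
is $Lv\times(L\times F)w$. Therefore
\[ H\sim G\iff L_v\times F\ \text{ and }\ L\times F\
\text{ have the same orbits on $V_2$, for all } v\in V_1. \]
If $V_1$ is reducible, then $L=Spin(8)$ and $L_v=G_2$ for some $v$. This pair
is not in Table S. So $V_1$ is irreducible, and for $v\ne0$ the pair
$(L_v,L)$ is $(Spin(2n-1),Spin(2n))$ or $(G_2,Spin(7))$. Such pairs occur in
Table S exactly three times:
\[ (Sp(2),SU(4)),\qquad (G_2,Spin(7)),\qquad (Spin(7),Spin(8)). \]
In the last case $L_v$ acts on $U$ by the spin representation precisely when
$U\not\cong V_1$. This gives (a), (b) and (c). The displayed equivalence also
proves the converse. \epr

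\section{Trees}\label{Tr}
Here we prove Theorem~\ref{rankone}. In the compact form of a tree, a vertex
$i$ with finite label carries $G_i=Sp(d(i))$. An edge $ij$ between two such
vertices carries the quaternionic $d(i)\times d(j)$ matrices, with the action
$x\mapsto g_ixg_j^{-1}$. Reversing the edge replaces $x$ by $x^*$. An edge
from $i$ to a vertex labelled $\infty$ carries the traceless Hermitian
matrices of size $d(i)$. The root is $0$.

Let $\theta_i$ be the highest root of $G_i$. An edge $ij$ has the weight
$(\theta_i-\theta_j)/2$. So for a path from $i$ to $j$,
\begin{equation}\label{path}
\theta_i-\theta_j\in C(\text{the sum of the edges of the path}).
\end{equation}

\noindent{\bf Proof of (a).} Put $G_0=L$, and assume $F\sim G$. Then
$\theta_0\notin C$.

\emph{$V$ is described by a graph.} Suppose a symplectic factor $G_j$ is
joined to $G_0$ by a path, possibly empty, of summands of matrix type. Let
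$V'$ be any other summand on which $G_j$ acts nontrivially. By (\ref{path})
and additivity, $\theta_j\notin C(V')$. By Lemma~\ref{oneroot}, $V'_\C$ is
irreducible, with highest weight $(\theta_j+\delta)/2$ for some root
$\delta$. By (R3), $\delta$ is a long root of a symplectic factor.

If that factor is $G_k\ne G_j$, then $\delta=\theta_k$, and $V'$ is an edge
$jk$. If it is $G_j$, the highest weight is $\e_1+\e_2$, because it is
dominant and different from $0$ and $\theta_j$. Then $V'$ is an edge to a new
leaf labelled $\infty$. By indecomposability, all factors and all summands
are reached in this way.

\emph{The graph is an admissible tree.} Let $x$ be the product of the
matrices along a shortest path from $0$ to $j$. For $j\neq0$ it is an
arbitrary row of length $d(j)$, and for $j=0$ we put $x=1$. Let $Y$ be a
matrix that depends only on the other edges and transforms as $g_jYg_j^{-1}$.
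The imaginary quaternion $x(Y-Y^*)x^*$ is $F$-invariant, and $G_0$ acts on it
by conjugation. Since $F\sim G$, it vanishes. Hence every such $Y$ is
Hermitian.

If there is a cycle, or a double edge, let $j$ be its vertex nearest to $0$.
The product $Y$ around it need not be Hermitian. So the graph is a tree.

For an edge $e$ leading from $j$ away from the root, with matrix $y$, put
$A_e=yy^*$. If $e$ ends at a label $\infty$, put $A_e=y$ instead. The values
of $A_e$ span a space containing all traceless Hermitian matrices. So in an
expression linear in $A_e$, we may treat it as an arbitrary such matrix.

If (I) fails, two edges $e,e'$ lead away from a large vertex. Then
$Y=A_eA_{e'}$ need not be Hermitian. If (II) fails, an edge with matrix $y$
leads from a large vertex to another large vertex, and is followed by an edge
$e$. Take $Y=(yy^*)(yA_ey^*)$. It is not Hermitian for
$y=\left(\begin{smallmatrix}1&0\\0&2\end{smallmatrix}\right)$ and
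$A_e=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, both padded
with zeros. So the tree is admissible.

\emph{The converse.} We show that every $v$ is $G$-conjugate to a vector
whose matrices are all real. Such a vector is fixed by the copy of $Sp(1)$
embedded by scalar matrices in all the $G_i$. This copy projects onto $G_0$,
so $G=FG_v$, as required.

Work outwards from the root. Let $x$ be the row on an untreated edge from a
small vertex to its child $j$. If $j$ is small or a leaf, use $G_j$ to make
$x$ real. Otherwise, by (I) and (II), $j$ has a single child $k$, which is
small or a leaf. Make the matrix $y$ on $jk$ real and diagonal, using the
singular value decomposition, or the spectral theorem if $d(k)=\infty$. Every
diagonal element of $G_j$ fixes $y$, when paired with a suitable diagonal
element of $G_k$ if $d(k)<\infty$. Choose one that makes $x$ real.

The next edges to be treated again start at small vertices. Later steps use
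only groups further from the root, so they do not disturb the edges already
treated. \epr

\noindent{\bf Proof of (b).} Let $\theta_1,\theta_2$ be the positive roots of
$L_1,L_2$. Assume $H\sim G$, and let $K$ be the identity component of a
principal stabilizer. Its image in $L_1\times L_2$ is transitive on
$(L_1\times L_2)/L^{diag}=S^3$. By Theorem~\ref{spheres}, the image contains
one of the two factors, say $L_1$. Every stabilizer contains a conjugate of
$K$, so every $\g_v$ projects onto $\el_1$. Thus $C\cap\el_1=0$.

By Lemma~\ref{crit} and part (a), the indecomposable direct summand of
$(G,V)$ containing $L_1$ comes from an admissible tree rooted at $L_1$. The
factor $L_2$ is not a vertex of this tree. Otherwise (\ref{path}) would put
$\theta_1-\theta_2$ in $C\cap\h^\perp$.

Conversely, let $(G,V)=(G'\times G'',V'\oplus V'')$, where $(G',V')$ comes
from an admissible tree rooted at $L_1$, and $L_2\subset G''$. Then
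$C=C(V')+C(V'')$, with $C(V')\subset\g'$ and $C(V'')\subset\g''$. If
$(x,-x)\in C$, then $x\in C(V')\cap\el_1$, which is zero by (a). Hence
$H\sim G$. \epr

\end{document}
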